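\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Var}{\operatorname{Var}}

\title{Short proofs for the critical continuum polymer\\ on a diamond fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

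\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of J.~T.~Clark's main results on the critical continuum polymer measures $\bM_r$ on the diamond fractal of dimension two. The principal result says that two paths sampled from one realization of $\bM_r$ meet either finitely often or along a set of times with logarithmic Hausdorff exponent one, and that almost every path meets a positive mass of paths in the second way. We obtain both halves of the Hausdorff estimate from a single first-moment bound. No energy estimate is needed, and only two moments of $\bM_r$ enter. The existence, uniqueness, and universality of $\bM_r$, which previously rested on a perturbative form of Stein's method, follow from a one-step contraction for characteristic functions.
\end{abstract}

\section{Introduction}

When the disorder in a polymer model is marginally relevant, its influence grows only logarithmically with the size of the system. A nontrivial continuum limit then requires tuning the temperature inside a narrow critical window, and the limit cannot be read off from a Wiener chaos expansion. For the $(2+1)$-dimensional directed polymer, the limit is the critical stochastic heat flow of Caravenna, Sun, and Zygouras~\cite{CSZ}, whose path measures were constructed by Clark and Mian~\cite{CM2}. A hierarchical counterpart was developed earlier by Clark~\cite{Clark1,Clark3,Clark}. It is a family $\{\bM_r\}_{r\in\R}$ of random continuum polymer measures (RCPMs) on the space $\Gamma$ of directed paths across a diamond fractal.

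The expectation of $\bM_r$ is the uniform measure $\mu$ on $\Gamma$, under which two independent paths meet only finitely often. The main theorem of~\cite{Clark}, Theorem~4.14 there, shows that the disorder changes this. Under $\bM_r\times\bM_r$ the set $I^{p,q}$ of meeting times is infinite with positive weight, and its size is then governed by the gauge $1/\log(1/x)$. In this article we give a short proof of that theorem in full. We also reprove the construction, characterization, and limit theorem for $\bM_r$ \cite[Theorems~2.12 and~3.4]{Clark}, so no result from~\cite{Clark1,Clark3,Clark} is assumed. We do not revisit the further results of~\cite{Clark} on the spatial location of intersections and the associated operators.

The original proof of the intersection theorem analyzes a conditioned, generation-dependent branching process, builds a measure on $I^{p,q}$ from its martingales, and bounds the logarithmic energies of that measure. The later treatment of a planar analogue in~\cite{CM1} also uses the energy method. We avoid all three steps. The intersection time $T(p,q)$ has explicit exponential moments, and in a generation-$n$ piece of the fractal the moment of $e^{nT}$ does not depend on $n$. Two paths share $O(n^2)$ such pieces on average, so by a union bound no piece carries more than $4\log n/n$ of the intersection time when $n$ is large. Every covering of $I^{p,q}$ must therefore be large. The resulting lower bound is sharper than the original one. A binomial count then replaces the third-moment argument that~\cite{Clark} uses for the statement about almost every path.

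The original construction of $\bM_r$ imports the limit theorem for partition functions from~\cite{Clark3}, as does the extension to vertex disorder in~\cite{CL}. That limit theorem is proved through Wasserstein estimates and a perturbative generalization of Stein's method. We use instead that the renormalization map is affine in each of its $b^2$ arguments, with slope close to $1/b$. For two laws having the same mean and variance, exchanging the arguments one at a time shrinks a third-order distance by a factor close to $b^2\cdot b^{-3}=1/b$. No Gaussian approximation is involved.

Several ingredients are borrowed. From~\cite{Clark} we keep the martingale defining $T$, the identification of the event $T=0$, the covering used for the upper bound, the proof that total masses are positive, and the passage from total masses to measures through cylinder sets. Our binomial count refines a recursion from~\cite[Section~9]{Clark}, and the recursion for centered moments is from~\cite{Clark1}. The lower bound is a form of the mass distribution principle~\cite{Falconer}, in the spirit of work on Galton--Watson boundaries going back to Hawkes~\cite{Hawkes}, and the size-biased measure in Section~\ref{SecProofMain} is that of Kahane and Peyri\`ere~\cite{KP}. The contraction is an instance of the method of ideal metrics~\cite{Zolotarev,RR}, with a Fourier distance of the type used in~\cite{GTW}. Lindeberg exchanges are also central to the uniqueness proofs for the stochastic heat flow in~\cite{CSZ} and in Tsai's work~\cite{Tsai}.

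\subsection{Notation and article organization}

\textbf{Notation:} An integer $b\geq 2$ is fixed throughout, and
\[
\kappa^2:=\frac{2}{b-1}\,,\qquad \eta:=\frac{b+1}{3(b-1)}\,,\qquad M(x):=\frac{(1+x)^b-1}{b}\,.
\]
Powers of a map denote its iterates. For $n\geq0$, let $\cJ_n$ be the set of \textit{generation-$n$ intervals} $[(\ell-1)b^{-n},\ell b^{-n}]$ with $1\leq\ell\leq b^n$. The countable set of endpoints of all these intervals is $\mathcal V$. Spaces of finite measures carry the weak topology.\vspace{.2cm}

\noindent\textbf{Organization:}
\begin{itemize}
\item Sections~\ref{SecModel} and~\ref{SecTwoPaths} define the model and state the two theorems.
\item Sections~\ref{SecCorr} and~\ref{SecProofMain} prove the intersection theorem.
\item Section~\ref{SecConstruction} proves the construction theorem and can be read independently of Sections~\ref{SecTwoPaths}--\ref{SecProofMain}.
\item Appendix~\ref{AppVar} proves a calculus lemma about the iterates of $M$.
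\end{itemize}

\section{The RCPMs and their discrete approximations}\label{SecModel}

\subsection{The diamond graphs and the path space}

The graph $D_0$ is a single edge joining two roots. To obtain $D_{n+1}$, substitute for each edge of $D_n$ a bundle of $b$ parallel branches with $b$ edges apiece. Let $E_n$ be the edge set of $D_n$ and $\Gamma_n$ the set of directed paths from the first root to the second. Run at constant speed over $[0,1]$, a path $\bp\in\Gamma_n$ occupies one edge $\bp(J)\in E_n$ during each $J\in\cJ_n$. Refining $\bp$ to a path in $\Gamma_{n+1}$ means choosing one of $b$ branches for each $J\in\cJ_n$.

A directed path $p$ on the diamond fractal is an infinite sequence of such refinements $[p]_n\in\Gamma_n$. The path space is thus the compact product
\[
\Gamma=\{1,\dots,b\}^{\cJ_0\cup\cJ_1\cup\cdots}\,,
\]
and $\mu$ is the uniform product measure. The cylinder sets $\overline{\bp}:=\{p\,|\,[p]_n=\bp\}$ are open and closed, and their masses determine a finite Borel measure on $\Gamma$. For $J\in\cJ_n$, the choices that $p$ makes on $J$ and its subintervals define, after rescaling, a path $p_J\in\Gamma$. This gives the identification
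\begin{equation}\label{Ident}
\Gamma\equiv\Gamma_n\times\Gamma^{\cJ_n}\,,\qquad p\equiv\big([p]_n;\,(p_J)_{J\in\cJ_n}\big)\,.
\end{equation}

We say that $J\in\cJ_n$ is \textit{shared} by $p$ and $q$ if $[p]_n(J)=[q]_n(J)$. In that case the intervals of earlier generations that contain $J$ are also shared. The number of shared intervals in $\cJ_n$ is denoted by $\xi_n(p,q)$, or by $\xi_n([p]_n,[q]_n)$.

\subsection{The critical scaling}

Let $\{\omega_e\}_{e\in E_n}$ be independent copies of a centered, variance-one random variable $\omega$ such that $\E[e^{\beta\omega}]<\infty$ for $\beta\geq0$. The generation-$n$ polymer measure, spread uniformly over each cylinder set, is
\[
\bM^\omega_{r,n}(dp):=\prod_{J\in\cJ_n}\frac{\exp\{\beta_{r,n}\,\omega_{[p]_n(J)}\}}{\E[e^{\beta_{r,n}\omega}]}\;\mu(dp)\,.
\]
Here $r\in\R$, and $\beta_{r,n}>0$ tends to zero so that the variance $v_n$ of a single factor satisfies
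\begin{equation}\label{Window}
v_n=\kappa^2\Big(\frac1n+\frac{\eta\log n}{n^2}+\frac{r}{n^2}\Big)+o\Big(\frac1{n^2}\Big)\,.
\end{equation}
The explicit formula for $\beta_{r,n}$ in~\cite[Remark~2.4]{Clark} is what one gets by solving~\eqref{Window} with a Taylor expansion. The next lemma describes the variance function of~\cite{Clark1}. We prove it in Appendix~\ref{AppVar}.

\begin{lemma}\label{LemVar}
There is a unique increasing homeomorphism $R:\R\to(0,\infty)$ such that $R(r+1)=M(R(r))$ for all $r$ and
\begin{equation}\label{RAsym}
R(-t)=\kappa^2\Big(\frac1t+\frac{\eta\log t}{t^2}\Big)+o\Big(\frac1{t^2}\Big)\qquad\text{as }t\to\infty\,.
\end{equation}
A positive sequence $(v_n)$ satisfies~\eqref{Window} if and only if $v_n=R(r_n-n)$ with $r_n\to r$.
\end{lemma}

\subsection{Characterization and limit theorem}

The following combines Theorems~2.12 and~3.4 of~\cite{Clark}. Its proof is in Section~\ref{SecConstruction}.

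\begin{theorem}\label{ThmExist}
Exactly one family of laws of finite random measures $\{\bM_r\}_{r\in\R}$ on $\Gamma$ has properties (I)--(IV) below.
\begin{enumerate}[(I)]
\item $\E[\bM_r]=\mu$.
\item The correlation measure $\upsilon_r:=\E[\bM_r\times\bM_r]$ satisfies, for $n\geq0$ and $\bp,\bq\in\Gamma_n$,
\[
\upsilon_r(\overline{\bp}\times\overline{\bq})=|\Gamma_n|^{-2}\big(1+R(r-n)\big)^{\xi_n(\bp,\bq)}\,.
\]
\item For each integer $m\geq3$, the function $R^{(m)}(r):=\E[(\bM_r(\Gamma)-1)^m]$ is finite, positive, continuous, and increasing. It tends to infinity as $r\to\infty$ and is asymptotic to a positive multiple of $|r|^{-\lceil m/2\rceil}$ as $r\to-\infty$.
\item For independent copies $\bM_r^{(i,j)}$ of $\bM_r$, under the identification $\Gamma\equiv\{1,\dots,b\}\times\Gamma^b$,
\[
\bM_{r+1}\stackrel{\textup d}{=}\frac1b\sum_{i=1}^b\delta_i\times\prod_{j=1}^b\bM_r^{(i,j)}\,.
\]
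\end{enumerate}
Uniqueness persists when (III) is weakened to (III$'$): $\E[(\bM_r(\Gamma)-1)^4]\to0$ as $r\to-\infty$. Moreover, $\bM^\omega_{r,n}$ converges in distribution to $\bM_r$ as $n\to\infty$.
\end{theorem}

\begin{remark}
By (I) and (II), the total mass $\bM_r(\Gamma)$ has mean one and variance $R(r)$. Iterating (IV) shows that for any given $n$ we may realize $\bM_r$, in the coordinates~\eqref{Ident}, as
\begin{equation}\label{Decomp}
\bM_r=\frac1{|\Gamma_n|}\sum_{\bp\in\Gamma_n}\delta_{\bp}\times\prod_{J\in\cJ_n}\bM^{\bp(J)}\,,
\end{equation}
where $\{\bM^e\}_{e\in E_n}$ are independent copies of $\bM_{r-n}$.
\end{remark}

\section{The intersection times of two paths}\label{SecTwoPaths}

Two paths are at different points of the fractal at time $t$ exactly when $t$ is interior to an interval that they do not share. Thus
\begin{equation}\label{DefI}
I^{p,q}:=\{t\,|\,p(t)=q(t)\}=[0,1]\setminus\bigcup_{J\text{ not shared}}\operatorname{int}J\,.
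\end{equation}
We use nothing else about the fractal, so~\eqref{DefI} may be read as a definition. The \textit{intersection time} is
\[
T(p,q):=\lim_{n\to\infty}\frac{\kappa^2}{n^2}\,\xi_n(p,q)\,,
\]
with $T(p,q):=\infty$ if the limit does not exist.

\begin{definition}
Let $h$ be continuous and increasing on some interval $[0,\delta_0]$, with $h(0)=0$. The Hausdorff measure of $A\subset\R$ with gauge $h$ is $H^h(A):=\lim_{\delta\searrow0}\inf\sum_ih(|U_i|)$. The infimum runs over countable coverings of $A$ by sets of diameter $|U_i|\leq\delta$. For $s>0$ we write $H^{\log}_s$ when $h(x)=1/\log^s(1/x)$. The \textit{log-Hausdorff exponent} of $A$ is $\sup\{s>0\,|\,H^{\log}_s(A)=\infty\}$, with $\sup\emptyset:=0$.
\end{definition}

The next theorem is~\cite[Theorem~4.14]{Clark}, except that we do not assume (III). Its proof is in Section~\ref{SecProofMain}.

\begin{theorem}\label{ThmMain}
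Let $\{\bM_r\}_{r\in\R}$ satisfy (I), (II), and (IV) of Theorem~\ref{ThmExist}. For each $r\in\R$ the following hold almost surely.
\begin{enumerate}[(i)]
\item For $\bM_r\times\bM_r$-a.e.\ $(p,q)$, the Hausdorff dimension of $I^{p,q}$ is zero.
\item For $\bM_r\times\bM_r$-a.e.\ $(p,q)$, we have $T(p,q)<\infty$. In addition, for all $a\in\R$,
\[
\E\bigg[\int_{\Gamma\times\Gamma}e^{aT(p,q)}\,\bM_r(dp)\bM_r(dq)\bigg]=1+R(r+a)\,.
\]
\item For $\bM_r\times\bM_r$-a.e.\ $(p,q)$, either (a) $I^{p,q}$ is finite and $T(p,q)=0$, or (b) $I^{p,q}$ is uncountable with log-Hausdorff exponent one and $0<T(p,q)<\infty$. Each alternative has positive $\bM_r\times\bM_r$-measure.
\item For $\bM_r$-a.e.\ $p$, the set of $q$ for which (b) holds has positive $\bM_r$-measure.
\end{enumerate}
\end{theorem}

\section{Estimates under the correlation measure}\label{SecCorr}

In this section and the next, $\{\bM_r\}_{r\in\R}$ is as in Theorem~\ref{ThmMain}. Define
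\[
\bS:=\{(p,q)\,|\,\xi_n(p,q)>0\text{ for all }n\}\,.
\]
Call an interval $J$ \textit{live} for $(p,q)$ if it is shared and $(p_J,q_J)\in\bS$, and let $N_n(p,q)$ count the live intervals in $\cJ_n$. Three facts follow directly from~\eqref{DefI}.
\begin{itemize}
\item If $(p,q)\notin\bS$, then $I^{p,q}$ is finite and $T(p,q)=0$.
\item The set $I^{p,q}$ is compact. It contains the endpoints of each shared interval $J$, since an interval having such an endpoint in its interior contains $J$ and so is shared.
\item For each $n$, the $N_n(p,q)$ live intervals in $\cJ_n$ cover $I^{p,q}\setminus\mathcal V$, since every interval containing a point of this set is shared.
\end{itemize}

\subsection{Two integral formulas}

The first lemma and its martingale proof are from~\cite[Section~6]{Clark}.

\begin{lemma}\label{LemExp}
$T$ is finite $\upsilon_r$-a.e., and $\int e^{aT}d\upsilon_r=1+R(r+a)$ for all $r,a\in\R$.
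\end{lemma}

\begin{proof}
On the $\sigma$-algebra generated by $([p]_n,[q]_n)$, the density of $\upsilon_{r+a}$ with respect to $\upsilon_r$ is
\[
\phi^a_n:=\bigg(\frac{1+R(r+a-n)}{1+R(r-n)}\bigg)^{\xi_n}=\exp\Big\{\big(a+o(1)\big)\frac{\kappa^2}{n^2}\,\xi_n\Big\}
\]
by (II) and~\eqref{RAsym}. The $o(1)$ does not depend on $(p,q)$. These densities form a nonnegative martingale for the finite measure $\upsilon_r$, so they have a finite limit a.e. Taking $a=1$ shows that $T<\infty$ a.e., and then $\phi_n^a\to e^{aT}$ a.e.\ for every $a$. For large $n$ we have $(\phi^a_n)^2\leq\phi_n^{2a+1}$, so the martingale is bounded in $L^2(\upsilon_r)$. Hence $\int e^{aT}d\upsilon_r=\lim_n\int\phi_n^a\,d\upsilon_r=1+R(r+a)$.
\end{proof}

\begin{lemma}\label{LemSum}
For each $r$ there is a $C<\infty$ such that for all $n\geq1$ and measurable $f:\Gamma\times\Gamma\to[0,\infty]$,
\[
\int\sum_{J\in\cJ_n\textup{ shared}}f(p_J,q_J)\,\upsilon_r(dp,dq)\leq Cn^2\int f\,d\upsilon_{r-n}\,.
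\]
\end{lemma}

\begin{proof}
Let $\mathcal Af(p,q)$ denote the sum for $n=1$. The sum for general $n$ is then $\mathcal A^nf(p,q)$. Generation-one intervals are shared only when both paths take the same branch. By (IV), each of the $b^2$ choices of a branch and an interval contributes $b^{-2}\,\E[\bM_{r-1}(\Gamma)^2]^{b-1}\int f\,d\upsilon_{r-1}$ to $\int\mathcal Af\,d\upsilon_r$. Iterating,
\[
\int\mathcal A^nf\,d\upsilon_r=\prod_{k=1}^n\big(1+R(r-k)\big)^{b-1}\int f\,d\upsilon_{r-n}\,.
\]
The product is $O(n^2)$ because $(b-1)R(r-k)=2/k+O(k^{-3/2})$ by~\eqref{RAsym}.
\end{proof}

\subsection{The size of the set of intersection times}

Define the gauge $\psi(x):=\log\log(1/x)/\log(1/x)$ for small $x>0$.

\begin{proposition}\label{PropSize}
We have $\upsilon_r(\bS)=R(r)$, and for $\upsilon_r$-a.e.\ $(p,q)\in\bS$,
\[
0<T(p,q)<\infty\,,\qquad H^{\log}_1(I^{p,q})<\infty\,,\qquad H^{\psi}(I^{p,q})\geq\frac{T(p,q)}{9\log b}\,.
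\]
\end{proposition}

\begin{proof}
\textbf{(a) Positivity of $T$:} Under $\mu\times\mu$, the sequence $\xi_n$ is a Galton--Watson process in which an individual has $b$ children with probability $1/b$ and none otherwise. It is critical, so it dies out. By (II), the event $\{\xi_n=0\}$ has the same mass under $\upsilon_r$ as under $\mu\times\mu$. Hence $\upsilon_r(\bS^c)=1$ and $\upsilon_r(\bS)=R(r)$. Letting $a\to-\infty$ in Lemma~\ref{LemExp} gives $\upsilon_r(T=0)=1$. Since $\bS^c\subset\{T=0\}$, we get $T>0$ a.e.\ on $\bS$.\vspace{.2cm}

\noindent\textbf{(b) Upper bound:} Lemma~\ref{LemSum} with $f=1_{\bS}$ gives $\int N_n\,d\upsilon_r\leq Cn^2R(r-n)=O(n)$. The countable set $\mathcal V$ is $H_1^{\log}$-null. Covering the rest of $I^{p,q}$ by live intervals and applying Fatou's lemma yields
\[
H_1^{\log}(I^{p,q})\leq\liminf_{n\to\infty}\frac{N_n(p,q)}{n\log b}<\infty\qquad\text{for }\upsilon_r\text{-a.e.\ }(p,q)\,.
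\]

\noindent\textbf{(c) Lower bound:} By Lemma~\ref{LemExp}, $\int e^{nT}d\upsilon_{r-n}=1+R(r)$ for every $n$. Thus Lemma~\ref{LemSum} with $f=e^{nT}$ gives
\[
\int\sum_{n=1}^\infty\frac1{n^4}\sum_{J\in\cJ_n\text{ shared}}e^{nT(p_J,q_J)}\,\upsilon_r(dp,dq)\leq C\big(1+R(r)\big)\sum_{n=1}^\infty\frac1{n^2}<\infty\,.
\]
For a.e.\ $(p,q)$ the terms of the series under the integral are eventually at most one. So for all large $n$,
\begin{equation}\label{Modulus}
T(p_J,q_J)\leq\frac{4\log n}{n}\qquad\text{for every shared }J\in\cJ_n\,.
\end{equation}

Fix such a pair with $T(p,q)<\infty$. As $I^{p,q}$ is compact and $\psi$ is continuous, it suffices to consider finite coverings of $I^{p,q}$ by short open intervals $U_i$. Define $n_i$ by $b^{-n_i-1}\leq|U_i|<b^{-n_i}$. Let $\mathcal C_i$ consist of the shared intervals in $\cJ_{n_i}$ that meet $U_i$; there are at most two. A shared interval of generation $n\geq\max_in_i$ contains a point of $I^{p,q}$. It therefore meets some $U_i$ and lies inside a member of $\mathcal C_i$. Hence
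\[
\xi_n(p,q)\leq\sum_i\sum_{J\in\mathcal C_i}\xi_{n-n_i}(p_J,q_J)\,.
\]
Multiply by $\kappa^2/n^2$ and let $n\to\infty$. If the $U_i$ are short enough, then~\eqref{Modulus} gives
\[
T(p,q)\leq\sum_i\frac{8\log n_i}{n_i}\leq9\log b\,\sum_i\psi(|U_i|)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}\label{SecProofMain}

\begin{proof}
We first check that $x_r:=\PP(\bM_r(\Gamma)=0)$ vanishes. Chebyshev's inequality gives $x_r\leq R(r)$, and (IV) gives $x_{r+1}=(1-(1-x_r)^b)^b\leq(bx_r)^b$. The last quantity is at most $x_r$ when $x_r\leq b^{-2}$. So if $R(r)\leq b^{-2}$, then $x_r\leq x_{r-n}\leq R(r-n)\to0$. The recursion now gives $x_r=0$ for every $r$. In particular, the measures $\bM^e$ in~\eqref{Decomp} are a.s.\ nonzero.\vspace{.2cm}

\noindent Parts (i)--(iii): A $\upsilon_r$-null set is a.s.\ $\bM_r\times\bM_r$-null, so Lemma~\ref{LemExp} gives (ii). Off $\bS$, alternative (a) holds. For a.e.\ pair in $\bS$ we have the conclusions of Proposition~\ref{PropSize}. Finiteness of $H_1^{\log}(I^{p,q})$ implies that $I^{p,q}$ has dimension zero and exponent at most one. Positivity of $H^\psi(I^{p,q})$ implies that $I^{p,q}$ is uncountable. It also implies that $H_s^{\log}(I^{p,q})=\infty$ for $s<1$, because $\psi(x)\log^s(1/x)\to0$ as $x\to0$. This proves (i) and the dichotomy in (iii), and it shows that (b) coincides with $\bS$ up to a null set.

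Alternative (a) has positive measure because it includes the pairs that take different first-generation branches. Positivity for (b) will follow from (iv).\vspace{.2cm}

\noindent Part (iv): Put $\bS_p:=\{q\,|\,(p,q)\in\bS\}$ and $\bS_p^J:=\{q\,|\,J\text{ is live for }(p,q)\}$. Then $\bS_p=\bigcup_{J\in\cJ_n}\bS_p^J$ for every $n$. Consider the probability measure
\[
\widehat\PP_r(d\bM,dp):=\PP(\bM_r\in d\bM)\,\bM(dp)
\]
and the random variables
\[
\Lambda_n(\bM,p):=\big|\{J\in\cJ_n\,|\,\bM(\bS_p^J)>0\}\big|\,.
\]
We must show that $\alpha:=\widehat\PP_r(\bM(\bS_p)=0)$ is zero. Note that $\alpha=\widehat\PP_r(\Lambda_n=0)$ for every $n$.

To find the law of $\Lambda_n$, realize $\bM_r$ as in~\eqref{Decomp}. Since all the $\bM^e$ are nonzero, $\bM_r(\bS_p^J)$ is a positive multiple of $\bM^{[p]_n(J)}(\bS_{p_J})$. Under $\widehat\PP_r$ and given $[p]_n$, the product form of~\eqref{Decomp} makes the pairs $(\bM^{[p]_n(J)},p_J)$, $J\in\cJ_n$, independent with law $\widehat\PP_{r-n}$. So $\Lambda_n$ is binomial with $b^n$ trials and some success probability $\theta_n$, and
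\begin{equation}\label{Binomial}
\alpha=(1-\theta_n)^{b^n}\leq e^{-b^n\theta_n}=\exp\big\{-\widehat\E_r[\Lambda_n]\big\}\,.
\end{equation}

The event $\{\bM(\bS_p)>0\}$ has positive probability, since $\widehat\E_r[\bM(\bS_p)]=\upsilon_r(\bS)>0$. For a.e.\ $(\bM,p)$ in this event, the dichotomy lets us choose $q$ such that $I^{p,q}$ is uncountable and $q$ avoids all the $\bM$-null sets among the countably many $\bS_p^J$. The second condition gives $\Lambda_n\geq N_n(p,q)$. The first gives $N_n(p,q)\to\infty$, because $N_n(p,q)$ intervals of length $b^{-n}$ cover the infinite set $I^{p,q}\setminus\mathcal V$. By Fatou's lemma $\widehat\E_r[\Lambda_n]\to\infty$, and~\eqref{Binomial} gives $\alpha=0$.
\end{proof}

\section{Construction and uniqueness of the RCPM laws}\label{SecConstruction}

In this section $Z$ and $Z'$, with or without indices, denote nonnegative random variables of mean one. Define a map on laws by
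\[
\cQ Z:=\frac1b\sum_{i=1}^b\prod_{j=1}^bZ^{(i,j)}\,,
\]
where the $Z^{(i,j)}$ are independent copies of $Z$. Then $\E[\cQ Z]=1$ and $\Var(\cQ Z)=M(\Var Z)$. More generally, if $\cQ Z$ and $\cQ Z'$ are built from independent copies of a coupled pair $(Z,Z')$, then expanding the product shows that
\begin{equation}\label{Cov}
\operatorname{Cov}(\cQ Z,\cQ Z')=M\big(\operatorname{Cov}(Z,Z')\big)\,.
\end{equation}
By convexity, $\E[(\cQ Z)^m]\leq\E[Z^m]^b$ for $m\geq1$, so $\cQ$ preserves finiteness of moments.

\begin{definition}
A sequence $(Z_n)_{n\in\N}$ is \textit{$r$-admissible} if $\Var Z_n=R(r_n-n)$ with $r_n\to r$, and the moments $\E[Z_n^3]$ are finite and tend to one.
\end{definition}

The weights $e^{\beta_{r,n}\omega}/\E[e^{\beta_{r,n}\omega}]$ are $r$-admissible by Lemma~\ref{LemVar} and dominated convergence.

\subsection{A moment bound and a contraction}

\begin{lemma}\label{LemMoment}
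Let $(Z_n)$ be $r$-admissible, and let $m\geq2$ be an integer for which the moments $\E[Z_n^m]$ are finite and tend to one. Then
\[
K^{(m)}_k:=\sup_{n\geq k}\E\big[(\cQ^{n-k}Z_n)^m\big]
\]
is finite for every $k\geq0$ and tends to one as $k\to\infty$.
\end{lemma}

\begin{proof}
For $m=2$ the expectation is $1+R(r_n-k)$, and the claim is clear. For $m\geq3$ we use induction, noting that $\E[Z^j]$ is nondecreasing in the integer $j\geq0$. Expand $(\cQ Z)^m$ and separate the $b$ terms that use a single branch. This gives
\[
\E[(\cQ Z)^m]\leq b^{1-m}\,\E[Z^m]^b+(1-b^{1-m})\,\E[Z^{m-1}]^{b^2}\,.
\]
Since $b\cdot b^{1-m}<1$, for each small $\epsilon>0$ there is a $\delta>0$ such that
\[
\E[Z^m]\leq1+\epsilon\ \text{ and }\ \E[Z^{m-1}]\leq1+\delta\qquad\Longrightarrow\qquad\E[(\cQ Z)^m]\leq1+\epsilon\,.
\]
Choose $k_0$ with $\E[Z_k^m]\leq1+\epsilon$ and $K_k^{(m-1)}\leq1+\delta$ for all $k\geq k_0$. Applying the implication successively to $Z_n,\cQ Z_n,\dots,\cQ^{n-k-1}Z_n$ yields $1\leq K_k^{(m)}\leq1+\epsilon$ for $k\geq k_0$. Finiteness for $k<k_0$ follows from $\E[(\cQ Z)^m]\leq\E[Z^m]^b$.
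\end{proof}

Define the distance
\[
d(Z,Z'):=\sup_{\lambda\neq0}|\lambda|^{-3}\big|\E[e^{\mathrm i\lambda Z}]-\E[e^{\mathrm i\lambda Z'}]\big|\,.
\]

\begin{lemma}\label{LemContract}
If $Z$ and $Z'$ have equal variances and third moments at most $K$, then
\[
d(Z,Z')\leq\frac K3\qquad\text{and}\qquad d(\cQ Z,\cQ Z')\leq\frac{K^{b-1}}{b}\,d(Z,Z')\,.
\]
\end{lemma}

\begin{proof}
The first bound is Taylor's formula. For the second, replace the $b^2$ copies of $Z$ in $\cQ Z$ by independent copies of $Z'$, one at a time. As a function of the variable $z$ being replaced, the sum has the form $A+Bz$. Here $(A,B)$ is independent of that variable, and $bB$ is a product of $b-1$ independent factors, each distributed as $Z$ or $Z'$. Conditioning on $(A,B)$ shows that one replacement changes the characteristic function at $\lambda$ by at most
\[
|\lambda|^3\,\E[B^3]\,d(Z,Z')\leq|\lambda|^3\,b^{-3}K^{b-1}\,d(Z,Z')\,.
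\]
Summing over the $b^2$ replacements gives the claim.
\end{proof}

\subsection{Convergence of the partition functions}

\begin{proposition}\label{PropLimit}
For each $r$ there is a law $L_r$ such that $\cQ^nZ_n$ converges in distribution to $L_r$ for every $r$-admissible sequence $(Z_n)$. It has mean one and variance $R(r)$.
\end{proposition}

\begin{proof}
We claim that any two $r$-admissible sequences satisfy
\begin{equation}\label{Merge}
\E\big[e^{\mathrm i\lambda\cQ^nZ_n}\big]-\E\big[e^{\mathrm i\lambda\cQ^nZ'_n}\big]\longrightarrow0\qquad\text{for all }\lambda\in\R\,.
\end{equation}
Suppose first that $\Var Z_n=\Var Z_n'$ for all $n$. Equality of variances is preserved by $\cQ$. Let $K_k$ be the larger of the constants $K_k^{(3)}$ for the two sequences. Since $K_k\to1$ and $b\geq2$, Lemma~\ref{LemContract} gives
\[
d(\cQ^nZ_n,\cQ^nZ_n')\leq\frac{K_n}{3}\prod_{k=1}^n\frac{K_k^{b-1}}{b}\longrightarrow0\,.
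\]

In general, let $w_n$ be the smaller of the two variances and put $v_n:=\Var Z_n$. Define $\widetilde Z_n:=1+\sqrt{w_n/v_n}\,(Z_n-1)$. This is a convex combination of $1$ and $Z_n$ with variance $w_n$, so $(\widetilde Z_n)$ is $r$-admissible. Its covariance with $Z_n$ is $\sqrt{v_nw_n}\geq w_n$. By~\eqref{Cov} and the continuity of $R$,
\[
\E\big[(\cQ^nZ_n-\cQ^n\widetilde Z_n)^2\big]=M^n(v_n)+M^n(w_n)-2M^n(\sqrt{v_nw_n})\leq M^n(v_n)-M^n(w_n)\longrightarrow0\,,
\]
as both of the last two terms tend to $R(r)$. Treating $Z_n'$ in the same way reduces~\eqref{Merge} to the case of equal variances.

Now take any integers $\ell_n\geq n$ and set $Z_n':=\cQ^{\ell_n-n}Z_{\ell_n}$. This variable has variance $R(r_{\ell_n}-n)$ and third moment at most $K_n^{(3)}$, so $(Z_n')$ is $r$-admissible. Since $\cQ^nZ_n'=\cQ^{\ell_n}Z_{\ell_n}$, the relation~\eqref{Merge} shows that the characteristic functions of $\cQ^nZ_n$ are Cauchy at each $\lambda$. The third moments of $\cQ^nZ_n$ are bounded by $K_0^{(3)}$. Hence the laws are tight and converge together with their first two moments. By~\eqref{Merge} again, the limit does not depend on the sequence.
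\end{proof}

\subsection{Proof of Theorem~\ref{ThmExist}}

\begin{proof}
\textbf{(a) Convergence:} Let $Z_n:=e^{\beta_{r,n}\omega}/\E[e^{\beta_{r,n}\omega}]$ and fix $k\geq0$. For $n\geq k$ and $\bp\in\Gamma_k$, summing over the refinements of $\bp$ gives
\[
\bM^\omega_{r,n}(\overline\bp)=\frac1{|\Gamma_k|}\prod_{J\in\cJ_k}W_n^{\bp(J)}\,,
\]
where $W_n^e$ is the total mass of the polymer measure on the copy of $D_{n-k}$ that replaces $e\in E_k$. The $W_n^e$ are independent copies of $\cQ^{n-k}Z_n$. As $(Z_{n+k})_n$ is $(r-k)$-admissible, they converge jointly in law to independent variables $W^e$ with law $L_{r-k}$.

The random measures $\bM^\omega_{r,n}$ are tight, since $\Gamma$ is compact and their total masses have mean one. The mass of a cylinder set is a continuous function of the measure. So every subsequential limit $\bM_r$ satisfies
\begin{equation}\label{Cyl}
\big\{\bM_r(\overline\bp)\big\}_{\bp\in\Gamma_k}\stackrel{\textup d}{=}\bigg\{\frac1{|\Gamma_k|}\prod_{J\in\cJ_k}W^{\bp(J)}\bigg\}_{\bp\in\Gamma_k}\qquad\text{for all }k\geq0\,.
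\end{equation}
These relations determine the law of $\bM_r$, and hence the full sequence converges.\vspace{.2cm}

\noindent\textbf{(b) Properties (I), (II), and (IV):} The first two follow from~\eqref{Cyl}, because $\E[W^e]=1$ and $\E[(W^e)^2]=1+R(r-k)$. For (IV), apply~\eqref{Cyl} to each $\bM_r^{(i,j)}$ and use $|\Gamma_{k+1}|=b|\Gamma_k|^b$. This shows that the right side of (IV) satisfies~\eqref{Cyl} with $(r+1,k+1)$ in place of $(r,k)$, so it has the law of $\bM_{r+1}$.\vspace{.2cm}

\noindent\textbf{(c) Uniqueness:} Let $\{\bM_r'\}$ satisfy (I), (II), (III$'$), and (IV). Then $Z_n:=\bM'_{r-n}(\Gamma)$ is $r$-admissible, and $\cQ^nZ_n\stackrel{\textup d}{=}\bM'_r(\Gamma)$ for every $n$. So $\bM'_r(\Gamma)$ has law $L_r$ for every $r$. By~\eqref{Decomp}, the measure $\bM_r'$ satisfies~\eqref{Cyl}.\vspace{.2cm}

\noindent\textbf{(d) Property (III):} Write $X_{ij}:=Z^{(i,j)}-1$ and $x_k:=\E[(Z-1)^k]$. Then
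\[
\cQ Z-1=\frac1b\sum_{i=1}^b\ \sum_{\emptyset\neq P\subset\{1,\dots,b\}}\ \prod_{j\in P}X_{ij}\,.
\]
Take the $m$th moment for $m\geq3$. The terms involving only one variable contribute $b^{2-m}x_m$, so
\begin{equation}\label{Centered}
\E[(\cQ Z-1)^m]=\big(b^{2-m}+A_m(x_2,\dots,x_m)\big)x_m+B_m(x_2,\dots,x_{m-1})\,,
\end{equation}
where $A_m$ and $B_m$ are polynomials with nonnegative coefficients and no constant terms. Every monomial $x_{k_1}\cdots x_{k_l}$ of $B_m$ has $k_1+\dots+k_l\geq m$. The term $X_{11}\cdot X_{12}\cdot X_{11}X_{12}$ shows that $x_2^2$ occurs in $B_3$. For $m\geq4$, the term $X_{11}^2X_{12}^{m-2}$ shows that $x_2x_{m-2}$ occurs in $B_m$.

Let $G_v$ be a gamma variable with mean one and variance $v$. Its $k$th cumulant is $(k-1)!\,v^{k-1}$, so its centered moments are nonnegative, nondecreasing in $v$, and vanish as $v\to0$. By~\eqref{Centered}, the functions
\[
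f_n(r):=\E\big[(\cQ^nG_{R(r-n)}-1)^m\big]
\]
are nonnegative and nondecreasing. Proposition~\ref{PropLimit}, with Lemma~\ref{LemMoment} for the exponent $m+1$, gives $f_n(r_n)\to R^{(m)}(r)<\infty$ whenever $r_n\to r$. Therefore $R^{(m)}$ is nonnegative, nondecreasing, and, by a diagonal argument, continuous. Lemma~\ref{LemMoment} also shows that every moment of $L_{-k}$ tends to one as $k\to\infty$. Hence $R^{(m)}(r)\to0$ as $r\to-\infty$.

The remaining claims follow by induction on $m$, starting from $R^{(2)}=R$. By the induction hypothesis and the form of the monomials, $B(r):=B_m(R^{(2)}(r),\dots,R^{(m-1)}(r))$ is positive, strictly increasing, and unbounded, and $B(r)\sim c|r|^{-\lceil m/2\rceil}$ as $r\to-\infty$ for some $c>0$. By~\eqref{Centered}, $R^{(m)}(r+1)-B(r)$ is nonnegative and nondecreasing. So $R^{(m)}$ is positive, strictly increasing, and unbounded. As $r\to-\infty$,
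\[
R^{(m)}(r+1)=\big(b^{2-m}+o(1)\big)R^{(m)}(r)+B(r)\leq\tfrac34R^{(m)}(r+1)+B(r)\,.
\]
Thus $y(r):=|r|^{\lceil m/2\rceil}R^{(m)}(r)$ stays bounded, and $y(r+1)=b^{2-m}y(r)+c+o(1)$. Its upper and lower limits at $-\infty$ both equal $c/(1-b^{2-m})$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{LemVar}}\label{AppVar}

The argument is the classical construction of a Fatou coordinate at a parabolic fixed point; see~\cite[Section~10]{Milnor}.

\begin{proof}
For $x>0$ define
\[
\varphi(x):=\frac{\kappa^2}{x}+\eta\log\frac{\kappa^2}{x}\qquad\text{and}\qquad g(x):=\varphi(M(x))-\varphi(x)+1\,.
\]
Since $M(x)/x=1+\kappa^{-2}x+(1-\eta)\kappa^{-4}x^2+O(x^3)$ is a polynomial, $g$ extends smoothly to zero and $g(x)=O(x^2)$ there. The backward iterates $x_k:=M^{-k}(x)$ decrease to zero, because $M(x)>x$ for $x>0$. Hence $\varphi(x_{k+1})-\varphi(x_k)=1-g(x_{k+1})\to1$, and so $x_k=O(1/k)$. By monotonicity this bound is uniform for bounded $x$.

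Set $F_k(x):=k-\varphi(x_k)$. Then $F_k'>0$ and $F_{k+1}(x)-F_k(x)=g(x_{k+1})$. Differentiating gives
\[
\frac{F_k'(x)}{F_{k+1}'(x)}=1+\frac{g'(x_{k+1})}{\varphi'(x_{k+1})}=1+O(k^{-2})\,.
\]
So $F_k$ and $F_k'$ converge uniformly on compact subsets of $(0,\infty)$, and the limit
\[
F(x)=-\varphi(x)+\sum_{k=1}^\infty g(x_k)
\]
has positive derivative. It satisfies $F(M(x))=F(x)+1$ and therefore maps $(0,\infty)$ onto $\R$. Thus $R:=F^{-1}$ is an increasing homeomorphism with $R(r+1)=M(R(r))$.

By dominated convergence, $F(x)=-\varphi(x)+o(1)$ as $x\to0$. Consequently, for $t\to\infty$,
\[
F(x)=-t+o(1)\iff\frac{\kappa^2}{x}=t-\eta\log t+o(1)\iff x=\kappa^2\Big(\frac1t+\frac{\eta\log t}{t^2}\Big)+o\Big(\frac1{t^2}\Big)\,.
\]
This gives~\eqref{RAsym}, and taking $t=n-r$ gives the statement about sequences. Finally, if $\widetilde R$ has the same properties as $R$, then $\widetilde R(r-n)$ satisfies~\eqref{Window} and so equals $R(r_n-n)$ with $r_n\to r$. Applying $M^n$ yields $\widetilde R(r)=R(r_n)\to R(r)$.
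\end{proof}

\end{document}
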